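# SOLID STATE QUANTUM COMPUTING WITH LOSS INDEPENDENT OF CIRCUIT DEPTH

Claude

*Autonomous unpublished manuscript*

**A spectral holeburning solid can hold a very large number of distinguishable atoms in one optical cavity, whose field couples their spins.$^{1,2}$ The number of operations possible before decoherence is limited by cavity decay and spontaneous emission. Established deterministic gates have an error of order $1/\sqrt C$, where $C$ is the single-atom cooperativity,$^{3,4}$ so a circuit fails after about $\sqrt C$ gates. Here we show that spare atoms remove this dependence on the number of gates. With $2^n$ auxiliary atoms sharing one excitation, every unitary operation on $n$ qubits can be performed with error below $35\sqrt{n/C}$, without measurement or error correction. For a generic operation the gate-by-gate estimate is of order $4^n/\sqrt C$. We prove that no protocol can improve the new scaling of the loss. With only $n+1$ auxiliary atoms, every diagonal operation has error below $41n/\sqrt C$. The price is a long pulse sequence, and the results assume ideal single-atom spin control. In a medium with 300 channels, an arbitrary eight-qubit operation, which generically needs more than 16,000 controlled-NOT gates, has the optical error of about 32 of them.**

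The idea is that a pulse causes loss only in the part of the wavefunction that it excites. We keep one spin excitation, the *token*, in a superposition over many auxiliary atoms, and arrange that the lasers excite nothing else. A long sequence of pulses, each acting on a different part of that superposition, then costs no more than one pulse. We use such sequences to move the whole register into the position of the token, apply the desired operation there, and move it back.

The computer of Shahriar et al.$^1$ works one two-qubit gate at a time on each pair of atoms, and its loss grows with the number of gates. Heralding converts this loss into a failure probability, which still accumulates.$^5$ Cheaper direct implementations are known for special operations. Jandura et al.$^4$ give permutation-symmetric phase gates with error of order $n/\sqrt C$. The closest earlier work is that of Jiang et al.,$^6$ who apply a controlled product of $n$ Pauli operators with error of order $\sqrt{n/C}$, and use two such products to swap one qubit into a memory. We use $2^n$ products in superposition, in the manner of Bernstein and Vazirani,$^7$ to swap all $n$ qubits at the same cost. Representing a register by the position of one excitation is an old idea,$^8$ recently used to reduce circuit depth.$^9$ Linear operations on such an excitation have also been proposed.$^{10,11}$ What is new here is that the loss of the complete procedure is independent of the operation, and optimal in order.

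Each atom has an excited state $|e\rangle$ and low-lying spin states. Two of these, $|0\rangle$ and $|1\rangle$, are storage levels that do not couple to light. The cavity couples $|c\rangle$ to $|e\rangle$, and a laser couples $|l\rangle$ to $|e\rangle$. As long as no photon has been lost, the system evolves under

$$H=\tilde\delta\,a^\dagger a+\sum_j\Big[\tilde\Delta_j|e\rangle\langle e|_j+\big(g\,a\,|e\rangle\langle c|_j+\Omega_j|e\rangle\langle l|_j+\text{h.c.}\big)\Big],\tag{1}$$

where $\tilde\delta=\delta-i\kappa/2$ and $\tilde\Delta_j=\Delta_j-i\gamma/2$. The cooperativity is $C=g^2/\kappa\gamma$. We treat $\delta$, $\Delta_j$ and $\Omega_j$ as adjustable, and show later how to achieve this for atoms with fixed optical frequencies. As in the operation count of ref. 1, unitary operations on the low-lying levels of a single atom are taken to be free of error.

Let $\Psi$ be the unnormalized final state under (1). Let $\Psi_{\rm id}$ be the ideal output, with the cavity and auxiliary atoms in a fixed state. We define the error as

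$$\varepsilon=\max\big(1-|\langle\Psi_{\rm id}|\Psi\rangle|^2\big),$$

maximized over inputs, which may be entangled with other qubits. It bounds both the probability of losing a photon and the infidelity of the actual output, with no postselection. If $d$ bounds the distance $\|\Psi-\Psi_{\rm id}\|$, then $\varepsilon\le2d$. Evolution under (1) never increases norms, so the distance for a sequence is at most the sum of the distances for its steps, each evaluated on its ideal input.

We prove three statements, for all positive $g$, $\kappa$ and $\gamma$.

*(A) With $M=2^n$ auxiliary atoms, every $n$-qubit unitary can be performed by a finite pulse sequence with*

$$\varepsilon\le\frac{\pi(4\sqrt n+7)}{\sqrt C}<35\sqrt{\frac nC}.\tag{2}$$

*(B) For $n\ge2$ there is an $n$-qubit unitary for which every protocol, with any number of auxiliary atoms, has*

$$\varepsilon\ge\frac1{8+4\sqrt{C/n}}.\tag{3}$$

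*(C) With $n+1$ auxiliary atoms, every diagonal $n$-qubit unitary can be performed with $\varepsilon<41n/\sqrt C$.*

Thus for $n\le C$ the optimal error of the hardest operation lies between $\tfrac1{12}\sqrt{n/C}$ and $35\sqrt{n/C}$.

All our pulses are weak, so that the excited states can be eliminated.$^{12}$ At most one atom starts in $|l\rangle$. In the sector concerned,

$$H=\begin{pmatrix}0&V^\dagger\\V&A\end{pmatrix},$$

where $V$ is the laser coupling and $A$ acts on states with one photon or one excited atom. Put $H_{\rm eff}=-V^\dagger A^{-1}V$ and $\phi(t)=e^{-iH_{\rm eff}t}\phi(0)$. The anti-Hermitian part of $H_{\rm eff}$ has the same sign as that of $A$, so $\|\phi\|$ does not grow. The trial state $(\phi,-A^{-1}V\phi)$ satisfies the Schrödinger equation up to the residual $(0,-A^{-1}VH_{\rm eff}\phi)$. After a time $T$, the exact state therefore differs from $(\phi,0)$ by at most

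$$\|A^{-1}V\|\,\big(2+T\|H_{\rm eff}\|\big).\tag{4}$$

This vanishes when the laser is weakened at fixed $TH_{\rm eff}$. We work in this limit. A state with an empty cavity and no atom in $|l\rangle$ or $|e\rangle$ is exactly stationary, whatever the pulse.

Label the auxiliary atoms by $w$. The token state $|w\rangle$ has atom $w$ in $|1\rangle$ and the others in $|0\rangle$. To *activate* an auxiliary atom, we move $|1\rangle$ to $|l\rangle$ and $|0\rangle$ to $|c\rangle$. Every atom is returned to its storage levels after each pulse. The construction has two building blocks.

The first block applies an arbitrary unitary $e^{-iK}$ to the token, while the data qubits stay in storage. Write

$$K=\sum_k\theta_k|v_k\rangle\langle v_k|,\qquad|\theta_k|\le\Theta\le\pi,$$

with an orthonormal basis $v_k$. Activate all $M$ atoms and give them a common detuning $\Delta$. For one eigenvector $v$ with eigenvalue $\theta$, set $\Omega_w=\Omega\langle v|w\rangle$. The elements of $A^{-1}$ between excited atoms $w$ and $w'$ are

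$$\frac{\delta_{ww'}}{\tilde\Delta}+\frac{g^2}{\tilde\Delta(\tilde\Delta\tilde\delta-Mg^2)}.$$

Hence

$$H_{\rm eff}=-\frac{\Omega^2}{\tilde\Delta}D_v-\frac{\Omega^2g^2}{\tilde\Delta(\tilde\Delta\tilde\delta-Mg^2)}|v\rangle\langle v|,\qquad D_v=\sum_w|\langle v|w\rangle|^2\,|w\rangle\langle w|.$$

Choose $\delta=-{\rm sgn}(\theta)\,\kappa\sqrt C$ and $\Omega^2T=|\theta|\kappa\sqrt C\,\Delta^2/g^2$. Then, as $\Delta\to\infty$,

$$TH_{\rm eff}=-\frac{|\theta|\kappa\sqrt C\,\Delta}{g^2}D_v-\frac{i|\theta|}{2\sqrt C}D_v+\frac{\theta\,|v\rangle\langle v|}{1+i\,{\rm sgn}(\theta)/(2\sqrt C)}+O(1/\Delta).\tag{5}$$

The first term is a light shift, which single-atom phase gates can cancel.

Now cut each of the $M$ pulses into many short slices, and cycle through the eigenvectors and the cancelling phase gates. By the Lie product formula the evolution tends to $e^{-iK'}$, where $K'$ is the sum over $k$ of the second and third terms of (5).

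Completeness of the basis gives $\sum_kD_{v_k}=I$. The second terms, which describe spontaneous emission, therefore sum to an operator of norm at most $\Theta/(2\sqrt C)$. The third terms lie on orthogonal projectors, so their sum differs from $K$ by at most $\Theta/(2\sqrt C)$. Both $e^{-iKt}$ and $e^{-iK't}$ are contractions for $t\ge0$, and so

$$\|e^{-iK'}-e^{-iK}\|\le\|K'-K\|\le\frac{\Theta}{\sqrt C}.\tag{6}$$

This bound does not depend on $M$.

The second block rotates all the data qubits if the token is on a chosen atom $w$. Activate that atom alone and set $\Delta_w=0$. For each of the $n$ data qubits, choose a basis and move one of its two states to $|c\rangle$. Give the data atoms detuning $\Delta$, and let $m$ be the number of them in $|c\rangle$. Eliminating the excited data atoms, and then the photon, gives

$$TH_{\rm eff}=\Phi(z)\equiv\frac z{1+i\beta z},\qquad z=\tau\Big(\tilde\delta-\frac{mg^2}{\tilde\Delta}\Big),$$

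where $\tau=\Omega^2T/g^2$ and $\beta=\gamma/(2g^2\tau)$. For a desired nonzero angle $\theta$, choose $\delta=-n\theta/(2\tau)$ and $\Delta=-g^2\tau/\theta$. Then

$$z=-\frac{n\theta}2+\frac{m\theta}{1+i\beta\theta}-\frac i{4C\beta}.$$

The ideal phase is $z_0=\theta(m-n/2)$, and $|z-z_0|\le m\beta\theta^2+1/(4C\beta)$.

Since ${\rm Im}\,z<0$, we have $|1+i\beta z|\ge1$ and ${\rm Im}\,\Phi(z)<0$. It follows that

$$|\Phi(z)-\Phi(z_0)|=\frac{|z-z_0|}{|1+i\beta z|\,|1+i\beta z_0|}\le|z-z_0|,\qquad|\Phi(z_0)-z_0|\le\beta z_0^2.$$

We choose $\tau$ so that $\beta=1/(2|\theta|\sqrt{nC})$, and obtain

$$\big|e^{-i\Phi(z)}-e^{-iz_0}\big|\le|\Phi(z)-z_0|\le\frac{|\theta|}2\sqrt{\frac nC}\Big(1+\frac Qn\Big),\qquad Q=m+\Big(m-\frac n2\Big)^2.\tag{7}$$

If the token is elsewhere, the pulse does nothing.

Apply one such pulse for every $w$ in turn, with bases that depend on $w$. Each component of the token responds to exactly one pulse, so (7) bounds the error of the entire sequence in each component.

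Suppose that $m$ is binomially distributed with parameters $n$ and $\tfrac12$, when averaged over the components. The second and fourth central moments are $n/4$ and $(3n^2-2n)/16$, and the odd ones vanish. Therefore $\langle Q^2\rangle=(11n^2+2n)/16\le\tfrac{13}{16}n^2$. Taking the root mean square of (7) gives

$$d<|\theta|\sqrt{n/C}.\tag{8}$$

We can now prove (A). Let $w$ run over $n$-bit strings, put $\eta_i=(-1)^{w_i}$, and let $P$ be the Pauli operator $Z$ or $Y$. In pulse $w$, move the $+1$ eigenstate of $\eta_iP_i$ to $|c\rangle$, and take $\theta=\pi/2$. The ideal result of the second block is

$$W_P=\sum_w|w\rangle\langle w|\otimes\bigotimes_{i=1}^ne^{-i\pi\eta_iP_i/4}.$$

Its inverse is obtained with $\theta=-\pi/2$.

Prepare the token in the uniform superposition $|u\rangle$. Starting from a single atom, this is a rotation through less than $\pi/2$. For a data basis state $|x\rangle$, with $\zeta_i=(-1)^{x_i}$,

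$$W_Z|u\rangle|x\rangle=|f_x\rangle|x\rangle,\qquad|f_x\rangle=\bigotimes_i\frac{e^{-i\pi\zeta_i/4}|0\rangle+e^{i\pi\zeta_i/4}|1\rangle}{\sqrt2}.$$

The tensor product here refers to the bits of the label $w$. The two possible factors for each bit are orthogonal, so the $|f_x\rangle$ form an orthonormal basis. Let $F$ be the token unitary taking $|f_x\rangle$ to $|x\rangle$. Next, $e^{-i\pi Y/4}|0\rangle=e^{i\pi Y/4}|1\rangle=|+\rangle$. Thus $E=W_YFW_Z$ satisfies

$$E\,|u\rangle|x\rangle=|x\rangle|+\rangle^{\otimes n}.$$

The register now resides entirely in the token. Applying $U$ to the token and reversing the transfer gives, for every input $\psi$,

$$E^\dagger(U\otimes I)E\;|u\rangle|\psi\rangle=|u\rangle\,U|\psi\rangle.\tag{9}$$

We must check the hypothesis of (8) for each of the four rotations.

- For $W_Z$, the signs $\eta_i$ are uniform and independent for every $x$, so $m$ is binomial.
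- For $W_Y$, the ideal input is a superposition of the orthogonal states $|x\rangle|x\rangle$. In each of them the eigenvalues of the $Y_i$ are uniform and independent, so $m$ is again binomial.
- The inverse steps act on the images of such states under $W_Y$ and $W_Z$. These operators commute with the corresponding $m$, so the distribution is unchanged.

The same arguments apply when the input is entangled with other qubits.

The four rotations contribute less than $2\pi\sqrt{n/C}$ to the distance. By (6), the token operations $F$, $U$ and $F^\dagger$ contribute at most $3\pi/\sqrt C$, and the preparation at most $\pi/(2\sqrt C)$. Doubling the sum gives (2).

Because (8) is strict, the limits need not be taken completely. We first choose $\Delta$ large, then the number of slices large, and finally the laser weak. For fixed $g$, $\kappa$ and $\gamma$, the corrections in (5), in the product formula and in (4) are bounded by polynomials in the other parameters times the small parameter concerned. A sequence of duration polynomial in $M$ therefore suffices. The token ends in $|u\rangle$ and can be reused. This proves (A).

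To prove (B), we allow more control than we have used. Each atom and the cavity may have an arbitrary time-dependent Hamiltonian of its own, including strong driving. The auxiliary atoms may start in any state. Take a unitary that turns a product state into an $n$-qubit GHZ state, and assume $\varepsilon\le\frac12$, since otherwise (3) holds already.

Let $\rho$ be the unnormalized reduced state of data atom $i$ in $\Psi(t)$, and let $f={\rm Tr}\,\rho^2$. Initially $f=1$. At the end, let $\lambda_1$ and $\lambda_2$ be the two largest eigenvalues of $\rho$. The target has two equal Schmidt coefficients, so

$$1-\varepsilon\le\tfrac12\big(\sqrt{\lambda_1}+\sqrt{\lambda_2}\big)^2\le\tfrac12+\sqrt{\lambda_1\lambda_2}.$$

The final value of $f$ is thus at most $1-2\lambda_1\lambda_2\le\frac12+2\varepsilon$.

Differentiation gives $\dot f=4\,{\rm Im}\langle\Psi|\rho H|\Psi\rangle$. Hermitian terms that act only on atom $i$, or only on the rest of the system, do not contribute. Write $\nu=\langle a^\dagger a\rangle$ and $p_j=\langle|e\rangle\langle e|_j\rangle$ for expectation values in $\Psi$. The loss rate is $\Gamma=\kappa\nu+\gamma\sum_jp_j$, and $\int\Gamma\,dt\le\varepsilon$. Since $0\le\rho\le1$, the decay terms lower $f$ at a rate of at most $2\Gamma$.

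For the coupling of atom $i$ to the cavity, we may replace $\rho$ by $\rho'=\rho-\frac12$, which has norm at most $\frac12$. With $\sigma=|c\rangle\langle e|_i$,

$$\|\sigma\rho'\Psi\|^2=\langle e|\rho'\rho\rho'|e\rangle\le p_i/4.$$

The Cauchy–Schwarz inequality then bounds each of $|\langle\rho'\sigma^\dagger a\rangle|$ and $|\langle\rho'\sigma a^\dagger\rangle|$ by $\frac12\sqrt{p_i\nu}$. Hence $-\dot f\le4g\sqrt{p_i\nu}+2\Gamma$. Integrating and summing over the data atoms,

$$n\big(\tfrac12-4\varepsilon\big)\le4g\sqrt n\int\!\sqrt{\nu\textstyle\sum_ip_i}\;dt\le\frac{2g\sqrt n}{\sqrt{\kappa\gamma}}\int\Gamma\,dt\le2\varepsilon\sqrt{nC}.$$

This is (3). The bound concerns the criterion of ref. 1, that the computation ends before a decay event. It does not restrict schemes that tolerate lost photons or correct for them.

For (C), the token performs a depth-first search of a binary tree, using auxiliary atoms $0,\dots,n$. The order of the search is that of unary iteration.$^{13}$ As in a bucket-brigade memory,$^{14}$ only the active path is exposed to loss.

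Let $S(k,b)$ exchange the token between atoms $k-1$ and $k$ if data bit $x_k$ equals $b$, and do nothing otherwise. It takes three steps:

1. Rotate the token through $\pi/4$ between these two atoms, using the first block on them alone.
2. Apply the second block to atom $k$, with the single data qubit $k$, its state $|b\rangle$ moved to $|c\rangle$, and $\theta=\pi$. The phase is $i(-1)^m$, and a single-atom gate removes the factor $i$.
3. Undo the rotation.

For the appropriate sense of rotation, the result is the exchange when $m=1$ and the identity when $m=0$. Here $Q\le5/4$, so (6) and (7) give

$$d\le\Big(\frac\pi4+\frac{9\pi}8+\frac\pi4\Big)\frac1{\sqrt C}=\frac{13\pi}{8\sqrt C}.$$

If the token is on neither atom, $S(k,b)$ is exactly the identity.

To apply the phases $e^{i\varphi(x)}$, define a procedure $R(y)$ for each bit string $y$ of length $k\le n$. If $k=n$, it gives the phase $e^{i\varphi(y)}$ to level $|1\rangle$ of atom $n$. If $k<n$, it runs

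$$S(k+1,b),\quad R(yb),\quad S(k+1,b),$$

first for $b=0$ and then for $b=1$. Start with the token on atom 0 and run $R$ on the empty string.

Fix $x$. By induction, the ideal token is on atom $k$ at the start and end of $R(y)$ if $y$ is a prefix of $x$. Otherwise it is on an earlier atom, which $R(y)$ never activates. The state therefore acquires exactly the phase $e^{i\varphi(x)}$. Only $4n$ of the exchanges find the token on one of their two atoms, so $d\le13\pi n/(2\sqrt C)$.

The effective evolution is diagonal in $x$, so the same bound holds for superpositions. Thus $\varepsilon\le13\pi n/\sqrt C$ in the limit, and a finite sequence achieves $41n/\sqrt C$. This proves (C). Each optical pulse here involves only two atoms, as in ref. 1.

Statement (C) also gives general unitaries with polynomially many atoms, if one accepts a recent preprint on unitary synthesis.$^{15}$ Nothing else in this paper depends on it. Its main theorem provides a circuit with polynomially many qubits, one- and two-qubit gates, and calls to a Boolean oracle. For each $n$-qubit unitary, some choice of oracle brings the circuit's channel within diamond distance $\frac12$ of that unitary.

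The constant error can be reduced as follows. Given a contraction $B$, apply the theorem to the controlled version of a unitary dilation of $B$. Run the circuit, apply $X$ to the output control qubit, and run the circuit backwards. Conjugating $X$ by the ideal controlled unitary would place $B$ in an off-diagonal block. The actual circuit therefore has a block $B'$ with $\|B-B'\|\le\frac12$.

Set $B_0=U$ and $B_{j+1}=2(B_j-B_j')$. Then

$$U=\sum_{j<J}2^{-j}B_j'+O(2^{-J}).$$

Let $J$ be a power of two, and let the oracle also read an index $j$. Prepare the index with probabilities proportional to $2^{-j}$, which is a product state, and undo this preparation at the end. The resulting block is $L=U/2+O(2^{-J})$. One round of oblivious amplitude amplification$^{16}$ replaces it by $3L-4LL^\dagger L=U+O(2^{-J})$.

Every oracle call, controlled-NOT and reflection is diagonal up to single-qubit gates, so (C) applies to it. With $J$ of order $\log C$ and $C$ large, every $n$-qubit unitary has error $(n+\log\log C)^{O(1)}/\sqrt C$, using $(n+\log\log C)^{O(1)}$ atoms. The duration is still exponential.

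Statement (A) also helps registers too large to transfer at once, with only polynomial overhead. Suppose that $M$ auxiliary atoms are available, and put $n=\lfloor\log_2M\rfloor\ge2$. Any $\lfloor n/2\rfloor$ consecutive two-qubit gates touch at most $n$ qubits and can be performed together. A circuit of $G\ge n$ gates, with any connectivity, then has

$$\varepsilon=O\!\Big(\frac G{\sqrt{C\log M}}\Big).$$

For alternating layers of gates on a chain, as in ref. 1, we can tile the circuit with light-cone diamonds containing about $n^2/4$ gates on $n$ qubits. When the width and depth exceed $n$, this gives $\varepsilon=O\big(G/(\sqrt C\,\log^{3/2}M)\big)$. In both cases the error per gate falls as atoms are added, at fixed cooperativity.

We now explain how the controls in (1) can be obtained in an inhomogeneously broadened solid. Let atom $j$ have a fixed optical detuning $\Delta_j^0$. Couple a fifth, empty spin level $|r\rangle$ to $|e\rangle$ with a common laser of strength $\Lambda$. Give $|r\rangle$ an energy $h_j$, which is a single-atom spin operation. These levels join the block $A$, and eliminating them replaces $\Delta_j^0$ by $\Delta_j^0-\Lambda^2/h_j$ while leaving $\gamma$ unchanged. Any real detuning can thus be reached or approached, and all the effective Hamiltonians above are unchanged.

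The beam driving $|l\rangle$ can also be common to all atoms. Only the first block needs unequal amplitudes. There we rotate $|1\rangle$ only partly into $|l\rangle$, with amplitude $\langle v|w\rangle$, and undo the rotation after each slice. Conjugating alternate slices by a sign change on $|l\rangle$ cancels transitions out of the token space in the product formula. The required controls are therefore two common beams, a tunable cavity, and individually addressed spin transitions.

For a numerical comparison, take the 300 channels of ref. 1. They accommodate eight data qubits and 256 auxiliary atoms, and (2) gives $\varepsilon<58/\sqrt C$. A generic $n$-qubit unitary needs at least $(4^n-3n-1)/4$ controlled-NOT gates,$^{17}$ or 16,378 for $n=8$. At the error $1.79/\sqrt C$ per gate of ref. 4, these errors sum to $2.9\times10^4/\sqrt C$, about 500 times more. The cooperativity needed for a given error falls by a factor of about $2.5\times10^5$. On this comparison the new method wins from $n=4$ onward. A medium with $10^7$ channels would accommodate $n=23$, with $\varepsilon<83/\sqrt C$.

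These are bounds on optical loss in the model (1), with equal couplings. They omit spin dephasing, spectral diffusion and imperfect spin pulses, all of which matter in a sequence of exponential length. The spin pulses must not scatter light, which favors microwaves on resolved spin lines over the optical Raman pulses of ref. 1. The diamond parameters quoted there give $C$ of order 50, at which (2) is uninformative and even one conventional gate has a large error. We do not claim that this device is made practical. Whether $\sqrt{n/C}$ can be reached with polynomially many auxiliary atoms remains open.

In summary, cavity decay and spontaneous emission limit the width of a computation, but need not limit its depth. Given enough spare atoms, every operation on $n$ qubits can be performed with loss of order $\sqrt{n/C}$, and this order is optimal. Up to a constant factor, the most complicated operation costs no more optical loss than preparing a GHZ state.
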